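\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Irr}{Irr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
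\newtheorem{remark}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Divisors of the Frobenius Traces of an Elliptic Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_p$ be the trace of Frobenius of a fixed elliptic curve over $\QQ$ without complex multiplication. We prove an asymptotic formula for the average number of divisors of $a_p$, which answers a question of Gun and Murty in weight $2$. We prove that $a_p$ is squarefree for the positive proportion of primes conjectured by Akhtari, David, Hahn and Thompson, with a power saving in the error term. We also find infinitely many traces with at most three prime factors, apart from a forced factor of $2$. The proofs use the recent theorems establishing the Extended Riemann Hypothesis and Artin's Holomorphy Conjecture. To our knowledge, the results were open even under those two hypotheses.
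\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Fix an elliptic curve $E$ over $\QQ$ without complex multiplication. For a prime $p$ of good reduction, put $a_p=p+1-|E(\FF_p)|$; Hasse's bound says that $|a_p|\le 2\sqrt p$. One expects $a_p$ to factor like a random integer of this size, subject to the congruence biases imposed by the Galois action on the torsion points of $E$. We confirm this expectation for two classical statistics, the number of divisors and the property of being squarefree.

The results are stated in \S\ref{SS:divisor}--\ref{SS:almost} and proved in \S\ref{S:divisor}--\ref{S:almost}. They are applications of two sieve estimates, which are established in \S\ref{S:square} and \S\ref{S:upper}.

We use the fact that Artin $L$-functions are holomorphic away from $s=1$ and satisfy the Riemann hypothesis. This is a very recent result, which we quote from the preprint \cite{Liu} as Theorem~\ref{T:ERH}. It enters only through Proposition~\ref{P:cheb}. A reader who does not wish to rely on it may regard our theorems as conditional on the Generalized Riemann Hypothesis (GRH) and Artin's Holomorphy Conjecture (AHC) for the division fields of $E$. When describing earlier work, we name the hypotheses under which it was originally proved.

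The following notation is needed for the statements. Let $\cP(x)$ be the set of primes $p\le x$ of good reduction, and let $\cP^*(x)$ be the subset on which $a_p\ne0$. For $m\ge1$, let $G_m\subseteq\GL_2(\ZZ/m\ZZ)$ be the image of the Galois representation on $E[m]$, and put
\[
h(m)=\frac{|\{g\in G_m:\tr g=0\}|}{|G_m|}.
\]
By Serre's open image theorem \cite{Serre72}, there is an integer $M$ such that the image of Galois in $\GL_2(\widehat\ZZ)$ is the full inverse image of $G_M$. We fix such an $M$ that is divisible by $4$.

\subsection{Application: The divisor problem}\label{SS:divisor}
Let $d(n)$ be the number of positive divisors of a nonzero integer $n$. The following analogue of the Titchmarsh divisor problem is posed at the end of \cite{GM}, for non-CM eigenforms with integer coefficients. We state it in weight $2$, where such forms correspond to elliptic curves.

\begin{question}[Gun--Murty]
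Are there constants $B$ and $v$ such that $\sum_{p\in\cP^*(x)}d(a_p)\sim Bx(\log x)^v$ as $x\to\infty$? Is $v=0$?
\end{question}

The answer to both questions is yes.

\begin{thm}\label{T:divisor}
Let $E$ be an elliptic curve over $\QQ$ without complex multiplication. Then
\[
\sum_{p\in\cP^*(x)}d(a_p)=B_E\,x+O\Bigl(\frac{x}{(\log x)^{1/200}}\Bigr),
\]
where
\[
B_E=\frac1{2M}\Bigl(\sum_{m\mid M}\varphi(M/m)\,m\,h(m)\Bigr)\prod_{\ell\nmid M}\Bigl(1+\frac1{\ell(\ell^2-1)}\Bigr)>0.
\]
The implied constant depends only on $E$.
\end{thm}

\begin{remark}\hfill
\begin{enumerate}
\item Assuming GRH, Gun and Murty \cite{GM} showed that the sum is $\gg x$ and $\ll x(\log x)^A$ for some $A$. Chiriac \cite{Chiriac} improved the upper bound to $O(x)$, again under GRH. Related estimates, for primes with restricted Sato--Tate angle and for higher moments, are given in \cite{LauLee,Lee}. Pollack \cite{Pollack} determined under GRH the order of magnitude of the corresponding sum of $d(|E(\FF_p)|)$.
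\item Our proof does not extend to forms of weight greater than $2$, whose coefficients are too large compared with $p$.
\end{enumerate}
\end{remark}

\subsection{Application: Squarefree traces}\label{SS:squarefree}
Akhtari, David, Hahn and Thompson \cite{ADHT} made the following conjecture.

\begin{conj}\label{C:ADHT}
Let $f\in\ZZ[X,Y]$ be squarefree. The set of primes $p$ for which $f(a_p,p)$ is squarefree has natural density
\[
\sum_{n\ge1}\mu(n)\,\frac{|\{g\in G_{n^2}:f(\tr g,\det g)=0\}|}{|G_{n^2}|}.
\]
\end{conj}

We prove it for the trace itself, that is, for $f=X$.

\begin{thm}\label{T:squarefree}
Let $E$ be an elliptic curve over $\QQ$ without complex multiplication. Then
\[
|\{p\in\cP(x):a_p\text{ is squarefree}\}|=C_E\Li x+O(x^{31/32}\log x),
\]
where
\[
C_E=\sum_{n\ge1}\mu(n)h(n^2)=\Bigl(\sum_{n\mid M}\mu(n)h(n^2)\Bigr)\prod_{\ell\nmid M}\Bigl(1-\frac1{\ell^2-1}\Bigr)>0.
\]
The implied constant depends only on $E$.
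\end{thm}

\begin{remark}\hfill
\begin{enumerate}
\item It is shown in \cite{ADHT} that the conjectured density is an upper bound. That paper also surveys results on average over families of curves. For a fixed curve, Cojocaru \cite{CojocaruThesis} treated $f=Y+1-X$ assuming GRH, AHC and a pair correlation conjecture for Artin $L$-functions. We know of no earlier case of Conjecture~\ref{C:ADHT}, with $f$ depending on $X$ and with positive density, that has been obtained without pair correlation.
\item We do not settle the cases $p+1-a_p$ and $a_p^2-4p$. These integers have size about $p$, and our argument needs $a_p\ll\sqrt p$.
\end{enumerate}
\end{remark}

\subsection{Application: Almost prime traces}\label{SS:almost}
If $E(\QQ)$ has a point of order $2$, then $a_p$ is even for every odd prime $p$ of good reduction. Put $t_E=2$ in that case, and $t_E=1$ otherwise.

\begin{thm}\label{T:almost}
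Let $E$ be an elliptic curve over $\QQ$ without complex multiplication. The number of $p\in\cP(x)$ for which $|a_p|/t_E$ is a product of one, two or three distinct primes is $\gg x/(\log x)^2$. The implied constant depends only on $E$.
\end{thm}

\begin{remark}
When there is no congruence obstruction, Cojocaru and Meyer \cite{CM} obtained such a bound under GRH with five prime factors, or four if multiplicities are ignored. They reached two prime factors by assuming AHC and pair correlation as well.
\end{remark}

\subsection{An outline of the method}
The starting point is the estimate
\begin{equation}\label{E:intro}
|\{p\in\cP(x):m\mid a_p\}|=h(m)\Li x+O(mx^{1/2}\log x).
\end{equation}
It follows from the Chebotarev theorem of Murty, Murty and Saradha \cite{MMS}, because the vanishing of the trace can be read in $\mathrm{PGL}_2$. The latter observation is used in \cite{Serre81} and \cite{CM}. The error terms in \eqref{E:intro} can be summed for $m$ up to $x^{1/4}/\log x$, which is slightly less than the square root of a typical $|a_p|$.

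For Theorem~\ref{T:divisor}, we pair each divisor with its complement. Two contributions remain. The first comes from divisors close to $x^{1/4}$, and we bound it by averaging Hooley's function $\Delta$ over the traces. This use of $\Delta$ goes back to Hooley \cite{Hooley}; compare Daniel's work on binary quartic forms \cite{Daniel}. The second comes from primes at which $|a_p|$ is unusually small. It is not enough to know that these primes have density zero, since the divisor sum is itself carried by a set of relative density about $(\log x)^{1-2\log 2}$. Thorner's effective Sato--Tate theorem \cite{Thorner} saves nearly $(\log x)^{1/2}$, and this suffices because $2\log2-1<1/2$.

For Theorem~\ref{T:squarefree}, the estimate \eqref{E:intro} handles square divisors $n^2$ only for $n$ below $x^{1/6}$. For larger $n$ we write $a_p=kn^2$ and fix $k$, which may be somewhat larger than $x^{1/6}$. Sieving all the primes by the condition that $ka_p$ is a square leaves about $x^{7/8}$ of them, and this cannot be summed beyond $|k|=x^{1/8}$. We therefore sieve inside the thinner Chebotarev set on which $k\mid a_p$. Quadratic characters of the trace remain almost orthogonal on that set. The bound improves to about $x^{7/8}|k|^{-1/2}$, which is enough.

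\subsection{Notation}
The letters $p$, $q$ and $\ell$ denote primes, and $\Omega(n)$ is the number of prime factors of $n$ counted with multiplicity. We write $\Li x=\int_2^x dt/\log t$. Throughout, $x$ is large in terms of $E$, and implied constants may depend on $E$ and $M$ but on nothing else.

For class functions on a finite group $G$, put $(f_1,f_2)=|G|^{-1}\sum_{g}f_1(g)\overline{f_2(g)}$. With $\Irr(G)$ the set of irreducible characters, we define
\[
\lambda(f)=\sum_{\chi\in\Irr(G)}|(f,\chi)|\,\chi(1).
\]
This is the Littlewood norm used by Bella\"iche \cite{Bellaiche}.

\section{A square sieve for Frobenius traces}\label{S:square}

\subsection{Setup and statement}
For an integer $m\ge1$ and an integer $k\ne0$, define
\begin{align*}
\pi_E(x;m)&=|\{p\in\cP(x):m\mid a_p\}|,\\
N_k(x)&=|\{p\in\cP(x):a_p=kn^2\text{ for some integer }n\ge1\}|.
\end{align*}
Let $\pi_E^*(x;m)$ be the number of $p\in\cP^*(x)$ with $m\mid a_p$. The facts about character sums and about the groups $G_m$ that we need are collected in the appendices. In particular, $h(m)\ll1/m$ by Lemma~\ref{L:h}.

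\begin{prop}\label{P:level}
Uniformly for $1\le m\le x$, we have
\begin{align}
\pi_E(x;m)&=h(m)\Li x+O(mx^{1/2}\log x),\label{E:level}\\
\pi_E^*(x;m)&=h(m)\Li x+O(mx^{1/2}\log x+x^{3/4}).\label{E:levelstar}
\end{align}
\end{prop}
\begin{proof}
The first estimate is Proposition~\ref{P:cheb} combined with Lemma~\ref{L:norms}(i). The number of $p\in\cP(x)$ with $a_p=0$ is at most $\pi_E(x;m_0)$ for any $m_0$. The choice $m_0=\lfloor x^{1/4}/\log x\rfloor$ recovers the known bound $O(x^{3/4})$ for this number, and the second estimate follows.
\end{proof}

The main result of this section is the following.

\begin{thm}\label{T:square}
Uniformly for $1\le|k|\le x^{1/5}$, we have
\[
N_k(x)\ll \frac{x^{7/8}\log x}{|k|^{1/2}}.
\]
\end{thm}

\begin{remark}
The proof uses the square sieve of Heath-Brown \cite{HB}. That sieve was applied to Frobenius discriminants by Cojocaru, Fouvry and Murty \cite{CFM}, and Cojocaru and Duke \cite{CD} used it to control large square factors of those discriminants. For $k=1$, Zywina \cite[\S1.5]{Zywina} obtained a power saving under GRH from a large sieve for Galois representations. What matters here is the decay in $k$.
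\end{remark}

\subsection{Proof of Theorem~\ref{T:square}}
Put $Q=x^{1/8}|k|^{-1/2}$, so that $Q\ge x^{1/40}$. Let $\cQ$ be the set of primes $q\in(Q,2Q]$ that do not divide $kM$. A nonzero integer of absolute value at most $x$ has at most $40$ prime factors exceeding $Q$. In particular, $|\cQ|\gg Q/\log x$.

Suppose that $a_p=kn^2$ with $n\ge1$. Then $k\mid a_p$, and
\[
\sum_{q\in\cQ}\leg{ka_p}{q}=|\{q\in\cQ:q\nmid n\}|\ge|\cQ|-40\ge\tfrac12|\cQ|.
\]
It follows that
\begin{equation}\label{E:sq}
\tfrac14|\cQ|^2N_k(x)\le\sum_{\substack{p\in\cP(x)\\k\mid a_p}}\biggl(\sum_{q\in\cQ}\leg{ka_p}{q}\biggr)^2
\le|\cQ|\,\pi_E(x;|k|)+\sum_{\substack{q,q'\in\cQ\\q\ne q'}}|T(q,q')|,
\end{equation}
where
\[
T(q,q')=\sum_{\substack{p\in\cP(x)\\k\mid a_p}}\leg{a_p}{q}\leg{a_p}{q'}.
\]

Fix distinct $q,q'\in\cQ$. We have $|k|qq'\le4x^{1/4}$, and by \eqref{E:product},
\[
G_{|k|qq'}=G_{|k|}\times\GL_2(\FF_q)\times\GL_2(\FF_{q'}).
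\]
The sum $T(q,q')$ is the one in Proposition~\ref{P:cheb} for the class function $f=\tau_{|k|}\otimes\psi_q\otimes\psi_{q'}$ on this group, in the notation of Lemma~\ref{L:norms}. That lemma and Lemma~\ref{L:lambda}(iii) give $(f,1)=0$ and $\lambda(f)\ll|k|Q^3$. Hence
\[
T(q,q')\ll|k|Q^3x^{1/2}\log x.
\]
Inserting this bound and \eqref{E:level} into \eqref{E:sq}, we obtain
\[
N_k(x)\ll\frac{\Li x}{|k|\,|\cQ|}+|k|Q^3x^{1/2}\log x\ll\frac{x}{|k|Q}+|k|Q^3x^{1/2}\log x.
\]
With our choice of $Q$, both terms are $O(x^{7/8}|k|^{-1/2}\log x)$. \qed

\subsection{Large square factors}
\begin{cor}\label{C:tail}
Uniformly for $w\ge1$, we have
\[
\sum_{n>w}\pi_E^*(x;n^2)\ll\frac xw+x^{31/32}\log x.
\]
\end{cor}
\begin{proof}
Put $y=x^{5/32}$. By \eqref{E:level}, the terms with $w<n\le y$ contribute
\[
\ll\sum_{w<n\le y}\Bigl(\frac{x}{n^2}+n^2x^{1/2}\log x\Bigr)\ll\frac xw+x^{31/32}\log x.
\]
The remaining terms count pairs $(p,n)$ with $p\in\cP^*(x)$, $n>y$ and $n^2\mid a_p$. Such a pair is determined by $p$ and the nonzero integer $k=a_p/n^2$, and Hasse's bound gives $|k|\le2x^{3/16}\le x^{1/5}$. By Theorem~\ref{T:square}, the number of pairs is at most
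\[
\sum_{1\le|k|\le2x^{3/16}}N_k(x)\ll x^{7/8+3/32}\log x=x^{31/32}\log x.\qedhere
\]
\end{proof}

\section{Upper bounds for sums over Frobenius traces}\label{S:upper}

\subsection{Statement}
The next estimate is proved by the method of Erd\H os \cite{Erdos}, as developed by Wolke \cite{Wolke} and by Nair and Tenenbaum \cite{NT}. We include the proof because we need a version for functions that are not multiplicative.

\begin{thm}\label{T:upper}
Let $F$ be a nonnegative function on the positive integers such that $F(1)=1$ and
\begin{equation}\label{E:sub}
F(ab)\le F(a)\,d(b)^2\qquad\text{for all }a,b\ge1.
\end{equation}
Then
\[
\sum_{p\in\cP^*(x)}F(|a_p|)\ll\frac{x}{(\log x)^2}\sum_{n\le x}\frac{F(n)}n.
\]
\end{thm}

For the rest of \S\ref{S:upper}, put $z=x^{1/20}$ and $\Sigma_F=\sum_{n\le x}F(n)/n$. Note that $\Sigma_F\ge1$.

\subsection{Two lemmas}
\begin{lemma}\label{L:selberg}
Let $1\le u\le z$ and $2\le w\le z$. The number of $p\in\cP^*(x)$ such that $u\mid a_p$ and $a_p/u$ has no prime factor $\ell\le w$ is
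\[
\ll\frac{x}{u\,(\log x)(\log w)}.
\]
\end{lemma}
\begin{proof}
We sieve the integers $a_p/u$, where $p\in\cP(x)$ and $u\mid a_p$, by the primes $\ell\le w$ not dividing $M$. Let $r$ be squarefree and prime to $M$. Lemma~\ref{L:h} gives $h(ur)=h(u)\prod_{\ell\mid r}g(\ell)$, where $g(\ell)=1/\ell$ if $\ell\mid u$ and $g(\ell)=\ell/(\ell^2-1)$ otherwise. In both cases $1/\ell\le g(\ell)<1$. For $r\le w^2$, the number of terms divisible by $r$ is
\[
\pi_E(x;ur)=h(u)\Li x\prod_{\ell\mid r}g(\ell)+O(urx^{1/2}\log x).
\]
Selberg's sieve \cite[Chapter~7]{FI}, with weights supported on $r\le w$, bounds the number of unsifted terms by
\[
\frac{h(u)\Li x}{H}+O\Bigl(\sum_{r_1,r_2\le w}ur_1r_2\,x^{1/2}\log x\Bigr),
\qquad
H=\sum_{\substack{r\le w\\ \gcd(r,M)=1}}\mu^2(r)\prod_{\ell\mid r}\frac{g(\ell)}{1-g(\ell)}.
\]
Since $g(\ell)\ge1/\ell$, we have $H\gg\log w$. The error term is $O(z^5x^{1/2}\log x)=O(x^{3/4}\log x)$, which is smaller than the asserted bound.
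\end{proof}

\begin{lemma}\label{L:rankin}
Let $s\ge2$ be an integer with $z^{1/s}\ge e^{80}$. Let $U_s$ be the set of integers $u\in(z^{1/2},z]$ with no prime factor exceeding $z^{1/s}$. Then
\[
\sum_{u\in U_s}\frac{F(u)}u\ll e^{-20s}\,\Sigma_F.
\]
\end{lemma}
\begin{proof}
Put $\eta=40s/\log z$, so that $\eta\le1/2$. For $u\in U_s$ we have $1\le e^{-20s}u^\eta$. Write $u^\eta=\sum_{r\mid u}\beta(r)$, where $\beta$ is the multiplicative function with
\[
0\le\beta(\ell^j)=\ell^{j\eta}(1-\ell^{-\eta})\le\ell^{j\eta}\,\eta\log\ell\qquad(j\ge1).
\]
Setting $u=nr$ and using \eqref{E:sub}, we find that
\[
\sum_{u\in U_s}\frac{F(u)}u\le e^{-20s}\,\Sigma_F\prod_{\ell\le z^{1/s}}\Bigl(1+\sum_{j\ge1}\frac{(j+1)^2\beta(\ell^j)}{\ell^j}\Bigr).
\]
For $\ell\le z^{1/s}$ we have $\ell^\eta\le e^{40}$ and $\ell^{\eta-1}\le2^{-1/2}$, so the sum over $j$ is $O(\eta\,\ell^{-1}\log\ell)$. The product is therefore $\exp(O(\eta\log z^{1/s}))=O(1)$.
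\end{proof}

\subsection{Proof of Theorem~\ref{T:upper}}
Let $p\in\cP^*(x)$, so that $1\le|a_p|\le z^{11}$. List the prime factors of $|a_p|$ in nondecreasing order, with multiplicity. Let $u$ be the largest product of an initial segment of this list that does not exceed $z$, and write $|a_p|=uv$. Let $\ell$ be the least prime factor of $v$, with $\ell=\infty$ if $v=1$. Then $u\ell>z$, no prime factor of $u$ exceeds $\ell$, and
\[
F(|a_p|)\le F(u)\,4^{\Omega(v)}.
\]
We divide the primes $p$ into three classes.

\smallskip
\noindent$\bullet$ Suppose that $\ell>z^{1/2}$. Then $\Omega(v)\le22$. By Lemma~\ref{L:selberg} with $w=z^{1/2}$, these primes contribute $O(x(\log x)^{-2}\Sigma_F)$.

\smallskip
\noindent$\bullet$ Suppose that $e^{80}<\ell\le z^{1/2}$. Let $s\ge2$ be the integer with $z^{1/(s+1)}<\ell\le z^{1/s}$. Then $u\in U_s$ and $\Omega(v)\le11(s+1)$. We apply Lemma~\ref{L:selberg} with $w=z^{1/(s+1)}\ge2$, followed by Lemma~\ref{L:rankin}. The contribution of these primes is
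\[
\ll\frac{x}{(\log x)^2}\,\Sigma_F\sum_{s\ge2}(s+1)\,4^{11(s+1)}e^{-20s},
\]
and the series converges because $11\log4<20$.

\smallskip
\noindent$\bullet$ Suppose that $\ell\le e^{80}$. Then $u\in(z^{1/2},z]$ is composed of primes from a fixed finite set, so there are $O(x^{1/200})$ possibilities for $u$. For each of them, \eqref{E:level} gives $\pi_E(x;u)\ll x^{39/40}$. Moreover $F(|a_p|)\le d(a_p)^2\ll x^{1/200}$. These primes contribute $O(x^{197/200})$.

\smallskip
Adding the three contributions proves the theorem. \qed

\subsection{Two special cases}
Hooley's function is defined by
\[
\Delta(n)=\max_{t\in\RR}|\{m:m\mid n,\ e^t<m\le e^{t+1}\}|.
\]

\begin{cor}\label{C:moments}
For $1\le\sigma\le2$, we have
\[
\sum_{p\in\cP^*(x)}\Delta(|a_p|)\ll x(\log x)^{4/\pi-2}
\qquad\text{and}\qquad
\sum_{p\in\cP^*(x)}d(a_p)^\sigma\ll x(\log x)^{2^\sigma-2}.
\]
\end{cor}
\begin{proof}
Every divisor of $ab$ is a divisor of $a$ times a divisor of $b$. Hence $\Delta(ab)\le\Delta(a)d(b)$ and $d(ab)\le d(a)d(b)$, so both $\Delta$ and $d^\sigma$ satisfy \eqref{E:sub}. Hooley \cite{Hooley} proved that $\sum_{n\le x}\Delta(n)\ll x(\log x)^{4/\pi-1}$, and partial summation gives $\sum_{n\le x}\Delta(n)/n\ll(\log x)^{4/\pi}$. We also have
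\[
\sum_{n\le x}\frac{d(n)^\sigma}n\le\prod_{\ell\le x}\Bigl(1+\frac{2^\sigma}\ell+O(\ell^{-2})\Bigr)\ll(\log x)^{2^\sigma}.
\]
Now apply Theorem~\ref{T:upper}.
\end{proof}

\section{The divisor problem}\label{S:divisor}
We now prove Theorem~\ref{T:divisor}. Put $Y=x^{1/4}/\log x$, and for a nonzero integer $n$ define
\[
d_Y(n)=2\,|\{m:m\mid n,\ 1\le m\le Y\}|.
\]
We shall evaluate the sum of $d_Y(a_p)$, and then show that it is close to the sum of $d(a_p)$.

\subsection{Asymptotics of the main term}
\begin{lemma}\label{L:sumh}
For $T\ge1$, we have $\sum_{m\le T}h(m)=2B_E\log T+O(1)$.
\end{lemma}
\begin{proof}
Let $c(m)=\gcd(m,M)\,h(\gcd(m,M))$. This function is periodic modulo $M$, with mean value
\[
\bar c=\frac1M\sum_{m\mid M}\varphi(M/m)\,m\,h(m)\ge\frac{\varphi(M)}M>0.
\]
Put $b(r)=\prod_{\ell\mid r}(\ell^2-1)^{-1}$ if $r$ is squarefree and prime to $M$, and $b(r)=0$ otherwise. Lemma~\ref{L:h} says that $mh(m)=c(m)\sum_{r\mid m}b(r)$. Since $c(rn)=c(n)$ when $b(r)\ne0$, we have
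\[
\sum_{m\le T}h(m)=\sum_{r\le T}\frac{b(r)}r\sum_{n\le T/r}\frac{c(n)}n
=\sum_{r\le T}\frac{b(r)}r\Bigl(\bar c\log\frac Tr+O(1)\Bigr).
\]
The lemma follows, because $b(r)\ll r^{-2}$ and $\bar c\sum_{r\ge1}b(r)/r=2B_E$.
\end{proof}

By \eqref{E:levelstar} and Lemma~\ref{L:sumh},
\begin{align}
\sum_{p\in\cP^*(x)}d_Y(a_p)=2\sum_{m\le Y}\pi_E^*(x;m)
&=\bigl(4B_E\log Y+O(1)\bigr)\Li x+O(Y^2x^{1/2}\log x+Yx^{3/4})\notag\\
&=B_E\,x+O\Bigl(\frac{x\log\log x}{\log x}\Bigr).\label{E:main}
\end{align}

\subsection{Large traces}
Let $\cB$ be the set of $p\in\cP^*(x)$ with $|a_p|\le Y^2$. Take $p\in\cP^*(x)\setminus\cB$ and put $n=|a_p|$. The divisors $m\le Y$ of $n$ are in bijection with the divisors $m\ge n/Y$, and the two sets are disjoint because $n>Y^2$. Thus $d(n)-d_Y(n)$ is the number of divisors of $n$ in the interval $(Y,n/Y)$. The ratio of the endpoints is $n/Y^2\le2(\log x)^2$, so
\[
0\le d(n)-d_Y(n)\ll\Delta(n)\log\log x.
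\]
Since $2-4/\pi>7/10$, Corollary~\ref{C:moments} gives
\begin{equation}\label{E:large}
\sum_{p\in\cP^*(x)\setminus\cB}|d(a_p)-d_Y(a_p)|\ll\frac{x}{(\log x)^{7/10}}.
\end{equation}

\subsection{Small traces}
If $p\in\cB$ and $p>x/\log x$, then $|a_p|/(2\sqrt p)\le(\log x)^{-3/2}$. There are $O(x/(\log x)^2)$ primes $p\le x/\log x$. Theorem~\ref{T:ST} therefore shows that
\[
|\cB|\ll\frac{x\log\log x}{(\log x)^{3/2}}.
\]
For every $n\ne0$ we have $0\le d_Y(n)\le2d(n)$, and hence $|d(n)-d_Y(n)|\le d(n)$. H\"older's inequality and Corollary~\ref{C:moments} with $\sigma=11/10$ give
\[
\sum_{p\in\cB}d(a_p)\le|\cB|^{1/11}\Bigl(\sum_{p\in\cP^*(x)}d(a_p)^{11/10}\Bigr)^{10/11}
\ll x(\log x)^{\theta}(\log\log x)^{1/11},
\]
where $\theta=\bigl(10(2^{11/10}-2)-3/2\bigr)/11$. As $2^{11/10}<2.144$, we have $\theta<-0.06/11<-1/200$. Consequently
\begin{equation}\label{E:small}
\sum_{p\in\cB}|d(a_p)-d_Y(a_p)|\ll\frac{x}{(\log x)^{1/200}}.
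\end{equation}
Theorem~\ref{T:divisor} follows from \eqref{E:main}, \eqref{E:large} and \eqref{E:small}. \qed

\section{Squarefree traces}\label{S:squarefree}

\subsection{The constant}
The series $\sum_n\mu(n)h(n^2)$ converges absolutely, since $h(n^2)\ll n^{-2}$. Write a squarefree $n$ as $n_1n_2$ with $n_1\mid M$ and $\gcd(n_2,M)=1$. Lemma~\ref{L:h} gives
\[
h(n^2)=h(n_1^2)\prod_{\ell\mid n_2}\frac1{\ell^2-1},
\]
so the two expressions for $C_E$ in Theorem~\ref{T:squarefree} agree.

By inclusion and exclusion, $\sum_{n\mid M}\mu(n)h(n^2)$ is the proportion of $g\in G_{M^2}$ whose trace is not divisible by $\ell^2$ for any $\ell\mid M$. The identity has trace $2$, so this proportion is positive. The product over $\ell\nmid M$ converges and has positive factors. Hence $C_E>0$.

\subsection{Proof of Theorem~\ref{T:squarefree}}
Zero is not squarefree, so the number of primes to be counted is
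\[
\sum_{p\in\cP^*(x)}\ \sum_{n^2\mid a_p}\mu(n)=\sum_{n\ge1}\mu(n)\,\pi_E^*(x;n^2).
\]
Put $y=x^{5/32}$. By Corollary~\ref{C:tail}, the terms with $n>y$ contribute $O(x^{31/32}\log x)$. By \eqref{E:levelstar}, the other terms contribute
\[
\Li x\sum_{n\le y}\mu(n)h(n^2)+O(y^3x^{1/2}\log x+yx^{3/4})
=C_E\Li x+O\Bigl(\frac xy+x^{31/32}\log x\Bigr).
\]
Since $x/y=x^{27/32}$, the theorem follows. \qed

\section{Almost prime traces}\label{S:almost}
We deduce Theorem~\ref{T:almost} from the linear sieve with Kuhn's weights, as in the classical treatment of $p+2$; see \cite[Chapter~25]{FI}. Repeated prime factors are removed by Corollary~\ref{C:tail}.

\subsection{Sieve setup}
Write $t=t_E$, and let $C=\{g\in G_M:\gcd(\tr g,M)=t\}$.

\begin{lemma}
The set $C$ is not empty.
\end{lemma}
\begin{proof}
If $t=2$, then $C$ contains the identity. Suppose that $t=1$. Then $G_2$ fixes no nonzero point of $E[2]$, so it contains an element of order $3$. Choose $g\in G_M$ whose order is a power of $3$ and whose image in $G_2$ has order $3$. The trace of $g$ is odd. Suppose that $\tr g\equiv0\pmod\ell$ for an odd prime $\ell\mid M$. Then $g^2$ is scalar modulo $\ell$ by the Cayley--Hamilton theorem. Since $g$ has odd order, $g$ is itself scalar modulo $\ell$. This is impossible, as an invertible scalar matrix has nonzero trace modulo $\ell$. Hence $g\in C$.
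\end{proof}

Let $\cA$ be the sequence of integers $|a_p|/t$, indexed by the $p\in\cP(x)$ with $\gcd(a_p,M)=t$. Because $4\mid M$, its terms are positive and prime to $M$. Let $\cA_r$ be the subsequence of terms divisible by $r$, and put $X=(|C|/|G_M|)\Li x$.

Let $r\le x^{1/2}$ be prime to $M$. We apply Proposition~\ref{P:cheb} to the function $1_C\otimes\tau_r$ on $G_{Mr}=G_M\times G_r$. Lemmas~\ref{L:lambda} and~\ref{L:norms} give $\lambda(1_C\otimes\tau_r)\ll r$, so
\begin{equation}\label{E:Ar}
|\cA_r|=h(r)X+R_r,\qquad R_r\ll rx^{1/2}\log x.
\end{equation}
On these $r$ the function $h$ is multiplicative, and $h(\ell)=1/\ell+O(\ell^{-3})$.

Let $P(z)$ be the product of the primes $\ell<z$ not dividing $M$, and let $S(\cA,z)$ be the number of terms of $\cA$ prime to $P(z)$. Put $V(z)=\prod_{\ell\mid P(z)}(1-h(\ell))$, so that $V(z)\asymp1/\log z$. For $D\ge z$, write $s=\log D/\log z$ and $R=\sum_{r<D,\ r\mid P(z)}|R_r|$. The linear sieve \cite[Chapters~11 and~12]{FI} states that
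\begin{align}
S(\cA,z)&\ge XV(z)\Bigl(\frac{2e^\gamma\log(s-1)}s+o(1)\Bigr)-R&&(2\le s\le4),\label{E:lower}\\
S(\cA,z)&\le XV(z)\Bigl(\frac{2e^\gamma}s+o(1)\Bigr)+R&&(1\le s\le3).\label{E:upper}
\end{align}
Here $\gamma$ is Euler's constant. The terms $o(1)$ tend to zero as $D\to\infty$, uniformly in $s$ and in all sequences with density function $h$.

\subsection{Proof of Theorem~\ref{T:almost}}
Take $D=x^{1/4}/(\log x)^3$, $z=D^{1/4}$ and $w=2x^{1/6}$, and consider
\[
W=S(\cA,z)-\frac12\sum_{z\le\ell<w}S(\cA_\ell,z).
\]
We apply \eqref{E:lower} to $\cA$ with $s=4$. We apply \eqref{E:upper} to each $\cA_\ell$, with $h(\ell)X$ in place of $X$ and $D/\ell$ in place of $D$. This is allowed because $\log w/\log z\to8/3$, so that $s=4-\log\ell/\log z$ lies in $[1,3]$. The remainders that occur are the $R_r$ and the $R_{\ell r}$ with $r\mid P(z)$. Their indices are distinct and less than $D$, so by \eqref{E:Ar} they contribute $O(x/(\log x)^5)$ in total.

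Mertens' theorem gives
\[
\sum_{z\le\ell<w}\frac{h(\ell)}{4-\log\ell/\log z}=\int_1^{8/3}\frac{du}{u(4-u)}+o(1)=\frac{\log6}4+o(1).
\]
Since $\log3>\frac12\log6$, we conclude that
\[
W\ge\frac{e^\gamma}2\Bigl(\log3-\frac12\log6+o(1)\Bigr)XV(z)+O\Bigl(\frac{x}{(\log x)^5}\Bigr)\gg\frac x{(\log x)^2}.
\]

Each term of $\cA$ is counted in $W$ with weight at most $1$. A term of positive weight has no prime factor less than $z$, and is divisible by at most one prime in $[z,w)$. It has at most two prime factors $\ell\ge w$, because $w^3>2\sqrt x$.

By Corollary~\ref{C:tail}, only $O(x/z+x^{31/32}\log x)$ of these terms fail to be squarefree. By Theorem~\ref{T:square} with $k=\pm t$, only $O(x^{7/8}\log x)$ of them equal $1$. The remaining terms number $\gg x/(\log x)^2$, and each is a product of one, two or three distinct primes. \qed

\appendix

\section{Character sums and the Sato--Tate theorem}

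\subsection{Artin $L$-functions}
\begin{thm}[{\cite[Theorem~1.1]{Liu}}]\label{T:ERH}
For every number field, all zeros of the Dedekind zeta function in the strip $0<\operatorname{Re}s<1$ lie on the line $\operatorname{Re}s=1/2$. For every finite Galois extension of number fields, the Artin $L$-function of each nontrivial irreducible character is entire.
\end{thm}

The proof in \cite{Liu} builds on work of OpenAI and on an announcement by Alp\"oge and a collaborator. Another proof is due to Chen. We refer to the introduction of \cite{Liu} for this history.

\begin{prop}\label{P:cheb}
Let $1\le m\le x$, let $\phi\colon\ZZ/m\ZZ\to\CC$ satisfy $|\phi|\le1$, and let $f$ be the class function $\phi\circ\tr$ on $G_m$. Then
\[
\sum_{p\in\cP(x)}\phi(a_p)=(f,1)\Li x+O\bigl((1+\lambda(f))\,x^{1/2}\log x\bigr).
\]
\end{prop}
\begin{proof}
Let $L/\QQ$ be a finite Galois extension, and let $R_L$ be $[L:\QQ]$ times the product of the primes that ramify in $L$. If $L/\QQ$ satisfies GRH and AHC, then every irreducible character $\chi$ of $\Gal(L/\QQ)$ satisfies
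\begin{equation}\label{E:MMS}
\sum_{\substack{p\le x\\p\text{ unramified}}}\chi(\Frob_p)=(\chi,1)\Li x+O\bigl(\chi(1)\,x^{1/2}\log(R_Lx)\bigr),
\end{equation}
with an absolute implied constant. This is due to Murty, Murty and Saradha \cite[\S3]{MMS}; the form given here is \cite[Proposition~A.4(ii)]{Zywina}. Its hypotheses hold by Theorem~\ref{T:ERH}.

Take $L=\QQ(E[m])$, and let $N$ be the conductor of $E$. Then $[L:\QQ]\le m^4$ and $L$ is unramified outside $mN$, so $\log R_L\ll\log x$. For $p\nmid mN$ we have $f(\Frob_p)=\phi(a_p)$, and only $O(\log x)$ primes divide $mN$. It remains to expand $f=\sum_\chi(f,\chi)\chi$ and apply \eqref{E:MMS} to each term.
\end{proof}

\subsection{The Littlewood norm}
\begin{lemma}\label{L:lambda}
Let $f$ be a class function on a finite group $G$.
\begin{enumerate}
\item We have $\lambda(f)^2\le\sum_{g\in G}|f(g)|^2$.
\item The value $\lambda(f)$ is unchanged if $f$ is pulled back along a surjective homomorphism $G'\to G$ of finite groups.
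\item If $G=H_1\times H_2$ and $f=f_1\otimes f_2$, that is, $f(g_1,g_2)=f_1(g_1)f_2(g_2)$, then $\lambda(f)=\lambda(f_1)\lambda(f_2)$ and $(f,1)=(f_1,1)(f_2,1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the Cauchy--Schwarz inequality together with $\sum_\chi\chi(1)^2=|G|$ and $\sum_\chi|(f,\chi)|^2=(f,f)$. Part (ii) holds because distinct irreducible characters pull back to distinct irreducible characters of the same degrees. Part (iii) holds because the irreducible characters of $H_1\times H_2$ are the $\chi_1\otimes\chi_2$ with $\chi_i\in\Irr(H_i)$.
\end{proof}

\subsection{The effective Sato--Tate theorem}
The following unconditional result rests on the automorphy of symmetric powers, proved by Newton and Thorne \cite{NewtonThorne}. We state it for the newform attached to $E$.

\begin{thm}[{Thorner \cite[Theorem~1.1]{Thorner}}]\label{T:ST}
Uniformly for closed intervals $I\subseteq[-1,1]$,
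\[
\Bigl|\Bigl\{p\in\cP(x):\frac{a_p}{2\sqrt p}\in I\Bigr\}\Bigr|
=\Bigl(\frac2\pi\int_I\sqrt{1-t^2}\,dt\Bigr)\Li x+O\Bigl(\frac{x\log\log x}{(\log x)^{3/2}}\Bigr).
\]
\end{thm}

\section{Group theory for $\mathrm{GL}_2$}

\subsection{Elements of trace zero}
Our choice of $M$ implies that
\begin{equation}\label{E:product}
G_{mn}=G_m\times\GL_2(\ZZ/n\ZZ)\qquad\text{whenever }\gcd(n,mM)=1.
\end{equation}
Of the $\ell^3$ matrices of trace zero over $\FF_\ell$, exactly $\ell^2$ are singular. Each of the others has $\ell^{3(j-1)}$ lifts of trace zero modulo $\ell^j$. Hence, for all $n\ge1$,
\begin{equation}\label{E:count}
|\{g\in\GL_2(\ZZ/n\ZZ):\tr g=0\}|=n^2\varphi(n).
\end{equation}

\begin{lemma}\label{L:h}
Let $m\ge1$ and $m_0=\gcd(m,M)$. Then
\[
h(m)=\frac{m_0\,h(m_0)}m\prod_{\ell\mid m,\ \ell\nmid M}\frac{\ell^2}{\ell^2-1}.
\]
In particular, $h(m)\ll1/m$.
\end{lemma}
\begin{proof}
Write $m=m_1m_2$, where every prime factor of $m_1$ divides $M$ and $\gcd(m_2,M)=1$. We have $|\GL_2(\ZZ/n\ZZ)|=n^3\varphi(n)\prod_{\ell\mid n}(1-\ell^{-2})$. So \eqref{E:product} and \eqref{E:count} give
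\[
h(m)=\frac{h(m_1)}{m_2}\prod_{\ell\mid m_2}\frac{\ell^2}{\ell^2-1}.
\]
The group $G_{m_1M}$ consists of all matrices modulo $m_1M$ whose reduction lies in $G_M$. The traces of the lifts of a given $g\in G_M$ are equidistributed among the residues modulo $m_1M$ that are congruent to $\tr g$ modulo $M$. The proportion of these residues divisible by $m_1$ is $m_0/m_1$ if $m_0\mid\tr g$, and zero otherwise. Hence $h(m_1)=h(m_0)\,m_0/m_1$.
\end{proof}

\subsection{Bounds for two class functions}
\begin{lemma}\label{L:norms}\hfill
\begin{enumerate}
\item Let $\tau_m$ be the characteristic function of $\{g\in G_m:\tr g=0\}$. Then $(\tau_m,1)=h(m)$ and $\lambda(\tau_m)\le m$.
\item For an odd prime $q$, let $\psi_q$ be the function $g\mapsto\bigl(\frac{\tr g}{q}\bigr)$ on $\GL_2(\FF_q)$. Then $(\psi_q,1)=0$ and $\lambda(\psi_q)\le\sqrt2\,q^{3/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The mean value is $h(m)$ by definition. The function $\tau_m$ factors through the image of $G_m$ in $\GL_2(\ZZ/m\ZZ)/(\ZZ/m\ZZ)^\times$. By \eqref{E:count}, its support in that image has at most $m^2$ elements. Now apply parts (i) and (ii) of Lemma~\ref{L:lambda}.

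(ii) Multiplication by a nonsquare scalar changes the sign of $\psi_q$, so its mean is zero. The function factors through the quotient of $\GL_2(\FF_q)$ by the square scalars, which has order $2q(q^2-1)$. The bound again follows from Lemma~\ref{L:lambda}.
\end{proof}

\end{document}
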